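\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\begin{center}
{\Large\bf Stable Phantom-Like Behavior of a DGP-Inspired Scalar-Gauss-Bonnet Gravity: Exact Five-Dimensional Perturbations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the stability of a DGP braneworld with a scalar-Gauss-Bonnet term, or any other Horndeski Lagrangian, on the brane. For an expanding flat FRW brane with matter, we reduce the quadratic action exactly to five free massless bulk fields and a local action on the brane. The kinetic and gradient matrices of this action do not depend on the wavelength. On non-degenerate backgrounds they give necessary and sufficient conditions for the absence of ghosts and gradient instabilities. We show that the normal branch has stable de Sitter solutions sustained by the Gauss-Bonnet coupling. We also show that, for a large enough crossover scale, it stably mimics a phantom fluid with any constant $-4/3<\omega<-1$ from the big bang to the big rip. The value $-4/3$ cannot be lowered. Quintessence with a non-negative potential, which can cross the phantom divide on this branch, satisfies the stability conditions. A nonlinear $f(G)$ term violates them in every decelerating era.
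\end{abstract}

\section{Introduction}

The late-time acceleration of the universe may be a sign that gravity is modified at large distances. In the Dvali-Gabadadze-Porrati (DGP) model \cite{DGP}, this happens because gravity leaks from a brane into a flat five-dimensional bulk beyond a crossover scale $r_c$. The model has a self-accelerating branch, which contains a ghost, and a normal branch. The usual statement that the normal branch is ghost-free rests on the spectrum around a de Sitter brane \cite{dS} and on the decoupling limit \cite{dec}.

A second way to modify gravity is to couple a scalar field to the Gauss-Bonnet invariant \cite{NOS}. This coupling belongs to the Horndeski class \cite{KYY}. Its stability conditions in four dimensions are known and restrictive \cite{Cal,Tsu}. For instance, $f(G)$ gravity is unstable whenever the universe decelerates \cite{Tsu}.

The normal branch can have an effective equation of state $\omega_{eff}<-1$ without any phantom field \cite{SS}. Interest in this property has grown since the DESI data \cite{DESI} began to favor a crossing of the phantom divide, and models on the normal branch fit these data well \cite{Mis,Muk}. Nozari, Azizi and Setare \cite{NAS} added scalar-Gauss-Bonnet and $f(G)$ terms to the brane, and found de Sitter and phantom-like solutions on the normal branch (for $f(R)$ terms see \cite{BL}). Their analysis concerns the background. It leaves open whether the phantom field has been traded for a ghost or a gradient instability elsewhere in the theory.

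The existing perturbation theory does not settle this question. For the pure DGP model, the bulk perturbations follow from a master variable \cite{master}, and the resulting problem is well posed at each fixed wavenumber \cite{Def}. That statement holds on both branches, so it does not detect a ghost. The equations have been solved in the quasi-static approximation \cite{KM}, with a scaling ansatz \cite{scal}, and numerically \cite{Car}. To our knowledge, no exact reduced action has been published for a general FRW brane in the DGP model, even without curvature corrections.

The aim of this paper is to derive that action and use it to decide which of the solutions are healthy. We use a null gauge in the spirit of Bondi and Sachs \cite{BS}. In this gauge the bulk constraints combine into a perfect square, and the reduction can be done for any covariant brane Lagrangian. We make no quasi-static, decoupling or de Sitter approximation. We obtain the stability conditions in closed form and prove that they imply an energy estimate which is uniform in the wavenumber. We then construct self-accelerating and phantom-like solutions that satisfy them.

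Section 2 treats the scalar-Gauss-Bonnet scenario. We derive the action and the stability conditions there, and then turn to self-acceleration and phantom mimicry. Section 3 treats an $f(G)$ term on the brane, and section 4 contains our conclusions.

\section{The DGP-Inspired $F(G,\phi)$ Scenario and Its Perturbations}

We consider the action of \cite{NAS},
\begin{equation}
\cS=\cS_5+\cS_b,\qquad
\cS_b=\int d^4x\sqrt{-g}\Big[\frac{R}{2}-\frac{\eta}{2}(\partial\phi)^2-V(\phi)+f(\phi)G+\cL_m\Big].
\label{action}
\end{equation}
Here $\cS_5$ is the Einstein-Hilbert action of a $Z_2$-symmetric bulk with Planck mass $m_5$, including the York-Gibbons-Hawking term, and $G$ is the Gauss-Bonnet invariant of the induced metric. We set $m_4=1$, so that $r_c=1/(2m_5^3)$. The field is canonical, $\eta=1$, except in section 3, where $\eta=0$.

Matter consists of irrotational perfect fluids with $h_I\equiv\rho_I+P_I>0$ and squared sound speeds $c_I^2>0$, and possibly of dust. The totals are $\rho$, $P$ and $h$. We write
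\begin{equation}
m\equiv-\varepsilon/r_c ,
\end{equation}
where $\varepsilon=-1$ on the normal branch and $\varepsilon=+1$ on the self-accelerating branch. Thus $m>0$ on the normal branch.

\subsection{The cosmological background}

A flat FRW brane with $H>0$ and no dark radiation lies at $y=0$ in the Minkowski bulk
\begin{equation}
ds^2=-dt^2-2\dot a\,dt\,dy+a^2(t)\,d{\bf x}^2 .
\label{bg}
\end{equation}
This is the standard form $-du\,dv+v^2d{\bf x}^2$ \cite{master,Car}, with $v=a(t)$ and $u=2y+\int dt/\dot a$. The normal branch keeps the side $y>0$ and the other branch keeps $y<0$. The surfaces of constant $t$ are null.

We define
\begin{equation}
\cG=1+8H\dot f,\qquad \cF=1+8\ddot f,\qquad c_T^2=\frac{\cF}{\cG},\qquad \nu=-\frac{\dot H}{H^2}.
\end{equation}
The Friedmann and Raychaudhuri equations are then
\begin{align}
3\cG H^2+3mH&=\rho+\tfrac12\eta\dot\phi^2+V,\label{fr}\\
\nu H(2\cG H+m)&=h+\eta\dot\phi^2+(\cF-\cG)H^2.\label{ray}
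\end{align}
When $\dot\phi\neq0$, these equations and matter conservation imply the scalar field equation. The bulk acts as a conserved fluid with density $\rho_D=-3mH$ and with $h_D\equiv\rho_D+P_D=m\dot H/H$.

\subsection{Reduction of the bulk action}

We keep the brane at $y=0$ and impose $g_{yy}=g_{yi}=0$. This gauge is reached by integrating ordinary differential equations in $y$ away from the brane. The metric is
\begin{equation}
ds^2=-N^2dt^2-2NL\,dt\,dy+q_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad NL\equiv e^{\sigma}.
\label{metric}
\end{equation}
No linearized equation is lost by imposing this gauge in the action. Let $\mathsf G^{AB}$ be the bulk Einstein tensor. When its other components vanish, the Bianchi identity gives $\partial_y\mathsf G^{yi}=0$ and $\partial_y\mathsf G^{yy}+\partial_i\mathsf G^{yi}=0$. At $y=0$ these components are the Codazzi constraints, which follow from the junction conditions and energy-momentum conservation on the brane.

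Let a prime denote $\partial_y$, and put
$$
\partial_0=\partial_t-\beta^i\partial_i,\qquad \theta_{ij}=\tfrac12q'_{ij},\qquad E_{ij}=\tfrac12\dot q_{ij}-D_{(i}\beta_{j)} .
$$
Their traces with $q^{ij}$ are $\theta$ and $E$. The surfaces of constant $y$ have lapse $L$ and shift $LU^\mu$, where $U^\mu$ is the unit normal to the constant-$t$ slices within them. The two copies of the bulk and the boundary term give
\begin{equation}
\cS_5=\frac1{2r_c}\int d^4x\,dy\,LN\sqrt q\,\big(R+K^2-K_{\mu\nu}K^{\mu\nu}\big).
\end{equation}
With $\perp$ denoting contraction with $U^\mu$, the ingredients are
\begin{gather*}
K_{ij}=\frac{\theta_{ij}}{L}-\frac{E_{ij}}{N},\qquad
K_{\perp i}=\frac{q_{ij}\beta'^j}{2NL}+\frac12\partial_i\ln\frac LN,\qquad
K_{\perp\perp}=\frac{\partial_0L-N'}{NL},\\
R=R^{(3)}+\frac{E_{ij}E^{ij}-E^2}{N^2}+2\nabla_\mu\Big(\frac EN U^\mu-D^\mu\ln N\Big).
\end{gather*}
We integrate the last divergence by parts. The terms quadratic in $E_{ij}$ cancel, and so do the terms $E\,\partial_0L$. Next we put $L=e^\sigma/N$. The terms that still contain $\ln N$ are
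$$
2\sqrt q\,\big[\theta\,\partial_0\ln N-E(\ln N)'-\beta'^i\partial_i\ln N\big].
$$
Since $\sqrt q\,E=\partial_t\sqrt q-\partial_i(\sqrt q\beta^i)$, they equal $-2(\sqrt q\,E\ln N)'$ up to total derivatives in $t$ and $x^i$. Therefore
\begin{align}
\cS_5={}&m\int_{y=0}d^4x\sqrt q\,E\ln N+\frac1{2r_c}\int d^4x\,dy\sqrt q\,\Big\{e^\sigma\big(R^{(3)}+\tfrac12|D\sigma|^2\big)+\tfrac12e^{-\sigma}|\beta'|^2+\beta'^i\partial_i\sigma\nonumber\\
&+2(\theta^{ij}E_{ij}-\theta E)-2\theta\,\partial_0\sigma+e^{-\sigma}\big[N^2(\theta^2-\theta_{ij}\theta^{ij})+(N^2)'\theta\big]\Big\}.
\label{S5}
\end{align}

Now we perturb. We write $N=1+\hat\alpha$, $\sigma=\ln\dot a+\delta\sigma$ and $q_{ij}=a^2e^{2\hat\zeta}(e^\gamma)_{ij}$ with $\gamma_{ii}=0$, and consider modes with wavenumber $k\neq0$.

Away from the brane, $\hat\alpha$ enters the quadratic action only through $\hat\alpha'\hat\zeta'$. Its equation is therefore $\hat\zeta''=0$. The form (\ref{metric}) is preserved by $\delta t=\xi^0(t,{\bf x})$ and $\delta x^i=\xi^i(t,{\bf x})+y\dot a\,\partial_i\xi^0/a^2$, under which
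$$
\delta\hat\zeta=H\xi^0+\frac13\partial_i\xi^i-\frac{y\dot a k^2}{3a^2}\,\xi^0 .
$$
Hence every solution can be brought to $\hat\zeta=0$. Conversely, the equations obtained by varying $\hat\zeta$ in the bulk and on the brane only determine $\hat\alpha''$ and $\hat\alpha'|_{y=0}$, which occur in no other equation. We may thus set $\hat\zeta=0$, and so $\theta=0$, in the action.

Let $d_i=\partial_j\gamma_{ij}$. Up to second-order total derivatives, $a^2R^{(3)}=\partial_id_i-\frac14(\partial_l\gamma_{ij})^2+\frac12d_i^2$. The term $2\theta^{ij}E_{ij}$ becomes $\frac12\gamma_{ij}'\dot\gamma_{ij}+d'_i\beta^i$. We integrate $d_i'\beta^i$ by parts in $y$, which leaves a term on the brane. The braces in (\ref{S5}) then reduce to
\begin{equation}
\frac14\Big[2\dot\gamma_{ij}\gamma'_{ij}-\frac{\gamma_{ij}'^2}{\dot a}-\frac{\dot a}{a^2}(\partial_l\gamma_{ij})^2\Big]+\frac{a^2}{2\dot a}\Pi_i^2,
\qquad \Pi_i=\beta'^i+\frac{\dot a}{a^2}(\partial_i\delta\sigma-d_i).
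\end{equation}
Varying $\delta\sigma$ and $\beta^i$ in the bulk gives $\partial_i\Pi_i=0$ and $\Pi_i'=0$. The transverse part of $\xi^i$ then sets $\Pi_i=0$. Conversely, $\Pi_i=0$ can always be solved for $\beta^i(y)$, and the variation of the square then vanishes. The square can therefore be dropped.

Finally we add $m\int\sqrt q\,(3H+\dot H/H)$, which is independent of the fields when $\hat\zeta=0$, and define
\begin{equation}
\cS_D=m\int d^4x\sqrt q\,\Big(E\ln N+3H+\frac{\dot H}{H}\Big).
\label{SD}
\end{equation}
We have obtained the following result. \emph{For any covariant brane action, the linearized five-dimensional theory with $k\ne0$ is equivalent, up to gauge transformations, to}
\begin{equation}
\cS^{(2)}=(\cS_b+\cS_D)^{(2)}-\frac m2\int d^4x\,a^3\beta^i\partial_j\gamma_{ij}
+\frac1{8r_c}\int d^4x\,dy\,a^3\Big[2\dot\gamma_{ij}\gamma'_{ij}-\frac{\gamma_{ij}'^2}{\dot a}-\dot a\,p^2\gamma_{ij}^2\Big],
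\label{red}
\end{equation}
\emph{where $p=k/a$ and the brane has $q_{ij}=a^2(e^\gamma)_{ij}$.}

The last term describes five free massless scalars in the metric (\ref{bg}). The functional $\cS_b+\cS_D$ is invariant under time-dependent spatial diffeomorphisms. Its variations with respect to $N$ and the scale factor are (\ref{fr}) and (\ref{ray}), so it is stationary on the background.

\subsection{The quadratic action on the brane}

This subsection holds for any Horndeski action on the brane, with $\dot\phi\neq0$ and $\cG\ne0$. We use the following result of Kobayashi, Yamaguchi and Yokoyama (Eqs.~(4.3) and (4.24) of \cite{KYY}). In the gauge $\delta\phi=0$, with $N=1+\alpha$, spatial metric $a^2e^{2\zeta}(e^{\gamma})_{ij}$, transverse-traceless $\gamma_{ij}$ and $X=\partial_i\beta^i$, the Horndeski terms contribute $\int a^3\cL_H$, where
\begin{equation}
\cL_H=\tfrac18\big(\cG\dot\gamma_{ij}^2-\cF p^2\gamma_{ij}^2\big)-3\cG\dot\zeta^2+\Sigma\alpha^2+6\Theta\alpha\dot\zeta+2(\cG\dot\zeta-\Theta\alpha)X+p^2(\cF\zeta^2+2\cG\alpha\zeta).
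\label{LH}
\end{equation}
The coefficients are functions of the background. There are also terms $\alpha\zeta$ and $\zeta^2$ without derivatives. In the sum over all components these multiply the background equations, so we omit them throughout.

We put $B=\Theta-\cG H$ and $A=\Sigma+3\cG H^2+6HB$. For the action (\ref{action}), Eq.~(A.16) of \cite{KYY} gives the $\cG$ and $\cF$ defined above, together with
\begin{equation}
A=\tfrac12\eta\dot\phi^2,\qquad B=4H^2\dot f .
\label{AB}
\end{equation}

For tensor modes, the brane part of (\ref{red}) is just the first term of (\ref{LH}).

For vector modes we write $\gamma_{ij}=2\partial_{(i}e_{j)}$. By spatial covariance, the tensor kinetic term becomes $\frac14\cG k^2(\dot e_i-\beta^i)^2$. The second term of (\ref{red}) adds $\frac12mk^2\beta^ie_i$. Eliminating $\beta^i$ and integrating by parts, we find
\begin{equation}
\cL_V=-\frac m8\Big(3H+\frac m\cG\Big)\gamma_{ij}^2 .
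\label{vec}
\end{equation}

For scalar modes we write $\gamma_{ij}=2\psi(\delta_{ij}-3k_ik_j/k^2)$, so that $\gamma_{ij}^2=24\psi^2$ and $d_i=-4\partial_i\psi$. On the brane, $\psi$ is the curvature perturbation of the slices cut out by the null surfaces. The perturbation of their mean curvature $E/N$ is $\hat\kappa=-\partial_i\beta^i-3H\hat\alpha$. The second term of (\ref{red}) is therefore $\int a^3\,2m\psi(\hat\kappa+3H\hat\alpha)$.

To use (\ref{LH}), we pass to the gauge $\delta\phi=0$ on the brane by the usual St\"uckelberg method \cite{EFT}. The old slices become the level sets of $t+T$. With $\kappa=3\dot\zeta-3H\alpha-X$, we have
\begin{equation}
\hat\alpha=\alpha-\dot T,\qquad \psi=\zeta-HT,\qquad \hat\kappa=\kappa+(p^2-3\dot H)T .
\end{equation}

Each fluid is described by a clock $t+v_I$. With $\mu_I=|\partial(t+v_I)|$, its Lagrangian to second order is
$$
-\rho_I(t+v_I)+h_I(t+v_I)\,\mu_I+\frac{h_I}{2c_I^2}(\dot v_I-\alpha)^2 .
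$$
For dust the last term is replaced by $\delta\rho\,(\dot v_I-\alpha)$, where $\delta\rho$ is a multiplier. Similarly, with $\mu=|\partial(t+T)|$, the expansion of the logarithm in (\ref{SD}) gives the Lagrangian
$$
-\rho_D(t+T)+h_D(t+T)\,\mu+\tfrac32mH\hat\alpha^2+m\hat\alpha\hat\kappa .
$$
Its first two terms form a cuscuton, a field already known to reproduce DGP backgrounds \cite{cus}.

To expand the clock terms we use
$$
\sqrt{-g}\,\mu_I=a^3e^{3\zeta}\Big[1+\dot v_I-\beta^i\partial_iv_I-\frac{(\partial_iv_I)^2}{2a^2}\Big]
$$
and $\dot\rho_I=-3Hh_I$. After integration by parts, the first two terms of each clock Lagrangian contribute $-h_Iv_I\kappa-\frac12h_I(p^2-3\dot H)v_I^2$, and likewise for $T$. We now trade $X$ for $\kappa$. The scalar Lagrangian on the brane, divided by $a^3$, is
\begin{align}
\cL_S={}&A\alpha^2+3\cG(\dot\zeta-H\alpha)^2+\tfrac32mH\hat\alpha^2+6mH\psi\hat\alpha+\sum_I\frac{h_I}{2c_I^2}(\dot v_I-\alpha)^2\nonumber\\
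&+p^2(\cF\zeta^2+2\cG\alpha\zeta)-(p^2-3\dot H)\Big[\tfrac12\sum_Ih_Iv_I^2+\tfrac12h_DT^2-mT(\hat\alpha+2\psi)\Big]\nonumber\\
&-\kappa\Big[2\cG\dot\zeta-2\Theta\alpha+\sum_Ih_Iv_I+h_DT-m(\hat\alpha+2\psi)\Big].
\label{LS}
\end{align}

We assume $W\equiv2\Theta+m\neq0$. For the action (\ref{action}), $W=(3\cG-1)H+m$. We introduce the variables
\begin{equation}
\tau=\frac{2\cG\zeta+mT}{W},\qquad n=T-\tau,\qquad u_I=v_I-\tau ,
\end{equation}
in terms of which
\begin{equation}
Z\equiv\zeta-H\tau=\frac{B\tau-mn/2}{\cG},\qquad \psi=Z-Hn .
\end{equation}
The multiplier $\kappa$ imposes $\alpha=\dot\tau+\Phi$, where
\begin{equation}
W\Phi=\dot W\tau-2\dot\cG\zeta+\sum_Ih_Iv_I+h_DT-2m\psi .
\label{Phi}
\end{equation}
The quantity $\Phi$ contains neither velocities of the perturbations nor $k$. Equations (\ref{LS})--(\ref{Phi}) give the reduced action explicitly.

The terms quadratic in velocities come from the first line of (\ref{LS}). They are given by the form
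\begin{equation}
\cK=A\tau^2+3\cG Z^2+\tfrac32mHn^2+\sum_I\frac{h_I}{2c_I^2}u_I^2 ,
\label{K}
\end{equation}
evaluated on $(\dot\tau,\dot n,\dot u_I)$.

The coefficient of $p^2$ in (\ref{LS}) is
$$
\cF\zeta^2+W\tau(\dot\tau+\Phi)-mT\dot T+2mT\psi-\tfrac12\sum_I h_Iv_I^2-\tfrac12h_DT^2 .
$$
Since $a^3p^2\propto a$, integration by parts replaces $W\tau\dot\tau$ by $-\frac12(\dot W+HW)\tau^2$ and $-mT\dot T$ by $\frac12mHT^2$. With (\ref{Phi}), the coefficient becomes
$$
\cF\zeta^2+\tfrac12(\dot W-HW+h+h_D)\tau^2-2\dot\cG\zeta\tau+\tfrac12mHT^2+2mn\psi-\tfrac12\sum_I h_Iu_I^2-\tfrac12h_Dn^2 .
$$
We call this $-\cU$, and use $mn=2(B\tau-\cG Z)$ in the products $n\tau$ and $nZ$. This gives
\begin{align}
\cU&=C\tau^2-2\big[2B+(\cF-\cG)H-\dot\cG\big]\tau Z+(4\cG-\cF)Z^2+\tfrac12mH(3-\nu)n^2+\tfrac12\sum_Ih_Iu_I^2,\label{U}\\
C&=H\dot\cG-\cG\dot H-\dot B-HB-(\cF-\cG)H^2-\tfrac12(h+h_D).\nonumber
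\end{align}
Every other term is independent of $k$ and contains at most one velocity. Thus \emph{the kinetic form (\ref{K}) and the gradient form (\ref{U}) are exact, and they are the same at all wavelengths.}

As a check, consider the pure DGP model with dust. Then $\cG=\cF=1$ and $A=B=0$, and $\tau=0$ is a gauge choice. With $\Delta=\delta\rho/\rho$, the quasi-static limit of our equations is
$$
\dot\Delta+\nu H\Delta=-p^2u,\qquad \dot u-\nu Hu=m\Big(1-\frac{\nu H}W\Big)n,\qquad 3\bar\beta\,mp^2n=-2\Big(1-\frac{\nu H}W\Big)\rho\Delta,
$$
where $\bar\beta=1+2H(1-\nu/3)/m$. Eliminating $u$ and $n$ gives $\ddot\Delta+2H\dot\Delta=\frac12\rho\,[1+1/(3\bar\beta)]\Delta$. This is the result of Koyama and Maartens \cite{KM}.

\subsection{Stability conditions}

We call a background \emph{stable} if
\begin{equation}
\cG>0,\qquad \cF>0,\qquad \cK>0,\qquad \cU>0 .
\label{stab}
\end{equation}
If $\cG<0$, or if $\cK$ has a negative direction, the reduced action has a negative kinetic term. There is then a ghost at every wavelength. The role of the other two conditions needs a proof, because the brane exchanges energy with the bulk.

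We work on the normal branch, on a compact time interval starting at $t_0$. We assume that $\dot\phi$, $W$, $\cG$, $\cF$, $\det\cK$ and $\det\cU$ do not vanish there, and call such a background non-degenerate. The letter $\Gamma$ and the symbol $O(\cdot)$ denote bounds that are independent of $k$. We first leave out dust.

Let $Q$ be $a^{3/2}$ times the vector of brane variables, and let $\chi$ be $a^{3/2}$ times the bulk field. Then $\chi|_{y=0}=\ell\cdot Q$ for a vector $\ell$ that is independent of $k$. The scalar equations have the form
\begin{gather}
2\dot\chi'-\frac{\chi''}{\dot a}+\dot a\,p^2\chi=0,\label{wave}\\
\cK\ddot Q+p^2\cU Q=\lambda J\ell+O(|Q|+|\dot Q|),\qquad J=\Big(\frac{\chi'}{\dot a}-\dot\chi\Big)_{y=0},\label{brane}
\end{gather}
with $\lambda=3m$. The tensor equations have the same form, with $(\cK,\cU,\lambda)=(\cG,\cF,m)$.

We consider the region $0\le y\le Y(t)$, where $\dot Y=-1/(2\dot a)$ and $Y(t_0)$ is large enough that $Y$ stays positive. Its outer boundary is null, so no condition is needed there. Integration along the characteristics turns (\ref{wave}) and (\ref{brane}) into a linear Volterra system. It has a unique solution for given $\chi(y)$, $Q$ and $\dot Q$ at $t_0$.

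Let $\cE_5=\int_0^Y(\chi'^2/\dot a+\dot ap^2\chi^2)\,dy$. Multiplying (\ref{wave}) by $2\dot\chi$ and by $\chi'$ and integrating, we obtain
\begin{align}
\dot\cE_5&\le-2J\dot\chi|_{0}+\Gamma\cE_5,\label{id1}\\
\frac{d}{dt}\int_0^Y\chi'^2dy&\le-\frac{\chi'^2|_0}{2\dot a}+\frac{\dot a}{2}p^2\chi^2|_0 .\label{id2}
\end{align}
The terms dropped at $y=Y$ are $-2(\dot\chi-\chi'/2\dot a)^2-\frac12p^2\chi^2$ and $-\frac12\dot ap^2\chi^2$ respectively. Both are non-positive.

Suppose first that (\ref{stab}) holds. Since $\partial\psi/\partial n=-(H+m/2\cG)\neq0$, we can use $\psi$ in place of $n$, which makes $\ell$ constant. We define the positive energy
\begin{equation}
\cE=\cK(\dot Q)+p^2\cU(Q)+|Q|^2+\lambda\cE_5 .
\end{equation}
By (\ref{brane}), the first three terms change at the rate $2\lambda J\dot\chi|_0+O(\cE)$. The term containing $J$ cancels against (\ref{id1}), so
\begin{equation}
\cE(t)\le e^{\Gamma(t-t_0)}\cE(t_0)\qquad\mbox{for all }k\ne0 .
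\label{est}
\end{equation}
For vector modes, (\ref{vec}) gives the boundary condition $J=(\frac32H+m/\cG)\chi|_0$. The same estimate then holds for $\cE=(\frac32H+m/\cG)\chi^2|_0+\cE_5$.

Suppose next that $\cK>0$ but $\cU$ has a negative direction. We choose a smooth, $k$-independent basis in which $\cK=1$ and $\cU={\rm diag}(\cU_+,-\Lambda^2)$, with $\cU_+$ and $\Lambda$ positive. We split $Q=(Q_+,Q_-)$ accordingly and put
$$
X_\pm=\dot Q_-\pm p\Lambda Q_-,\qquad \cE_+=|\dot Q_+|^2+p^2\cU_+(Q_+),\qquad \mathcal N=|X_+|^2+|X_-|^2+\cE_+ .
$$
For large $k$, equation (\ref{brane}) gives
$$
\dot X_\pm=\pm p\Lambda X_\pm+O\big(\mathcal N^{1/2}+|\chi'|_0\big),\qquad \dot\cE_+=O\big(\mathcal N+\mathcal N^{1/2}|\chi'|_0\big).
$$
Choose $c>0$ with $\Lambda/a\ge c$, and let $\mathcal I=|X_+|^2-|X_-|^2-\cE_+-\int_0^Y\chi'^2dy$. Then (\ref{id2}) gives
\begin{equation}
\dot{\mathcal I}-ck\,\mathcal I\ge(ck-\Gamma)\mathcal N-\Gamma\mathcal N^{1/2}|\chi'|_0+\frac{\chi'^2|_0}{2\dot a}\ge0
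\end{equation}
for all large $k$. Initial data with $X_+\neq0$ and $X_-=\cE_+=\chi'=0$ therefore satisfy $\mathcal N(t)\ge e^{ck(t-t_0)}\mathcal N(t_0)$. The same argument applies to tensor modes with $\cG>0>\cF$.

Dust needs one more step. Its variables $u$ and $\delta\rho$, also rescaled by $a^{3/2}$, are kept out of $Q$, $\cK$ and $\cU$. They add $O(|u|+|\delta\rho|)$ to (\ref{brane}) and obey
$$
\dot u=j\cdot Q+O(|u|),\qquad \delta\dot\rho=O\big(p^2|u|+|u|+|\delta\rho|+|Q|+|\dot Q|\big),
$$
where $j$ is read off from (\ref{Phi}). Put $\varpi=p^2u+j\cdot\cU^{-1}\cK\dot Q$. The terms $p^2j\cdot Q$ cancel in $\dot\varpi$, so
$$
\dot\varpi=O\big(|\varpi|+|u|+|\delta\rho|+|Q|+|\dot Q|+|\chi'|_0\big).
$$
In the stable case we add $u^2+\delta\rho^2+\varpi^2+\int_0^Y\chi'^2dy$ to $\cE$, and absorb $\chi'|_0$ by means of (\ref{id2}). In the unstable case we include $u^2+\delta\rho^2+\varpi^2$ in $\cE_+$ and start from $\varpi=\delta\rho=0$. Then $\mathcal I(t_0)\ge\frac12\mathcal N(t_0)$ for large $k$. Both conclusions follow as before.

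We have thus shown the following. \emph{Consider a non-degenerate normal-branch background with any Horndeski action on the brane. If (\ref{stab}) holds, there is no ghost, and all five-dimensional perturbations obey the uniform bound (\ref{est}). If (\ref{stab}) fails, there is either a ghost or a family of solutions whose growth rate is at least proportional to $k$.} The bound (\ref{est}) still allows the ordinary Jeans growth of structure.

We now specialize to the Gauss-Bonnet coupling. From (\ref{ray}), (\ref{AB}) and $\dot\cG=H(\cF-1)+8\dot H\dot f$, we find
$$
C=\tfrac12\eta\dot\phi^2,\qquad 2B+(\cF-\cG)H-\dot\cG=-8\dot H\dot f .
$$
We define
\begin{equation}
\varphi=-\dot\phi\,\tau,\quad \pi=mn,\quad b=8H^2f_\phi,\quad s=-2\cG Z=\pi+b\varphi,\quad D=\frac{2\cG H(3-\nu)}{m},
\end{equation}
where the subscript $\phi$ denotes a derivative. Apart from the positive fluid terms, the two forms are
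\begin{equation}
\cK=\frac\eta2\varphi^2+\frac{3s^2}{4\cG}+\frac{3H}{2m}\pi^2,\qquad
\cU=\frac\eta2\varphi^2+\frac{(4-c_T^2)s^2-4\nu b\,s\varphi+D\pi^2}{4\cG}.
\label{KU}
\end{equation}
On the normal branch, $\cG>0$ therefore excludes all ghosts. We substitute $\pi=s-b\varphi$ and take the principal minors of $\cU$. It follows that \emph{the normal branch is stable if and only if}
\begin{equation}
\begin{gathered}
\cG>0,\qquad c_T^2>0,\qquad 4-c_T^2+D>0,\\
2\eta\cG\,(4-c_T^2+D)+b^2\big[D(4-4\nu-c_T^2)-4\nu^2\big]>0 .
\end{gathered}
\label{crit}
\end{equation}
As $r_c\to\infty$ with $\nu<3$, the last condition reduces to $2\eta\cG+b^2(4-4\nu-c_T^2)>0$. This is the four-dimensional condition, Eq.~(2.15) of \cite{Tsu}.

On the other branch, (\ref{K}) with $\tau=u_I=0$ equals $3n^2(1-2\cG Hr_c)/(4\cG r_c^2)$. So any Horndeski brane with $\varepsilon=+1$ has a ghost when $2\cG Hr_c>1$. For the action (\ref{action}) with $\rho,V\ge0$, equation (\ref{fr}) gives $\cG Hr_c\ge1$. The Gauss-Bonnet coupling therefore does not remove the DGP ghost, and from now on we consider only the normal branch.

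\subsection{Stable self-acceleration of the normal branch}

Combining (\ref{fr}) and (\ref{ray}), we obtain
\begin{equation}
\Big(2\cG+\frac mH\Big)\frac{\ddot a}{a}=V-\frac\eta2\dot\phi^2-P-\cF H^2-2mH .
\end{equation}
With $P\ge0$, a stable solution can accelerate only where $V>0$. The curvature coupling cannot replace the potential. It can, however, hold the field at a point where $V_\phi\ne0$.

Consider the de Sitter solution of \cite{NAS}, with constant $\phi$ and no matter. It satisfies
\begin{equation}
3H(H+m)=V,\qquad V_\phi=24H^4f_\phi=3H^2b .
\label{dSbg}
\end{equation}
Since $\dot\phi=0$, we return to the gauge $T=0$ and let $\varphi=\delta\phi$. The Einstein and bulk terms are given by (\ref{LS}) with $\cG=\cF=1$, $A=B=0$ and $W=2H+m$. On de Sitter space,
$$
\delta G=4H^2\delta R,\qquad \delta R=2\dot\kappa+8H\kappa+2p^2(\alpha+2\psi).
$$
The coupling therefore adds $-\kappa b(\dot\varphi-H\varphi)+p^2b\varphi(\alpha+2\psi)$, and the constraint becomes
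$$
W\alpha=2(\dot\psi-m\psi)+b(\dot\varphi-H\varphi).
$$
Apart from the free terms of $\varphi$, the Lagrangian is then
$$
3\dot\psi^2-\frac{6H}W(\dot\psi-m\psi)^2+\frac{3Hb^2}{2W}(\dot\varphi-H\varphi)^2+p^2\big[\psi^2+2b\psi\varphi+\alpha(2\psi+b\varphi)\big].
$$
The mixed terms cancel on integration by parts. We are left with
\begin{gather}
\cL_S=\frac{3m}{W}\big[\dot\psi^2-p^2\psi^2-2H(3H+m)\psi^2\big]+\frac12\Big(\eta+\frac{3Hb^2}W\Big)(\dot\varphi^2-p^2\varphi^2)-\frac12M^2\varphi^2,\\
M^2=V_{\phi\phi}-24H^4f_{\phi\phi}-\frac{4V_\phi^2}{3H(2H+m)} .\label{M}
\end{gather}

Each polarization $\gamma$ of the bulk graviton now has an action equal to a positive multiple of
$$
-\int_{bulk}(\nabla\gamma)^2-\int_{brane}\big[r_1(\partial\gamma)^2+r_2\gamma^2\big].
$$
The pair $(r_1,r_2)$ is $(r_c,0)$ for tensors, $(0,3H+m)$ for vectors, and $(1/W,\,2H(3H+m)/W)$ for scalars. All these numbers are non-negative. In Gaussian normal coordinates the bulk metric is $dz^2+(1-Hz)^2(-dt^2+e^{2Ht}d{\bf x}^2)$, and the energy is
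$$
\int_0^{1/H}\!\big[(1-Hz)^2(\dot\gamma^2+p^2\gamma^2)+(1-Hz)^4(\partial_z\gamma)^2\big]dz+\big[r_1(\dot\gamma^2+p^2\gamma^2)+r_2\gamma^2\big]_{z=0}.
$$
For solutions of finite energy, its derivative is $-6H$ times its $\dot\gamma^2$ terms plus $-2H$ times its $p^2\gamma^2$ terms. It never increases.

The field $\varphi$ is a free four-dimensional scalar. Its energy does not increase if $M^2\ge0$, and it has exponentially growing solutions if $M^2<0$. Hence \emph{the de Sitter solution is linearly stable, for all wavelengths and all future times, if and only if $M^2\ge0$.}

As an example, take the exponential model of \cite{TS}, with $V=V_0e^{-\lambda_1\phi}$, $f=-f_0e^{\lambda_2\phi}$, $V_0,f_0>0$ and $\lambda_2>3\lambda_1>0$. Equations (\ref{dSbg}) fix the value of $[H(H+m)]^{1+\lambda_2/\lambda_1}/H^4$. This function increases from $0$ to $\infty$, so there is exactly one solution. It has
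$$
M^2=\lambda_1V\Big[\lambda_1+\lambda_2-4\lambda_1\frac{H+m}{2H+m}\Big]>0 .
$$
The normal branch thus has a stable de Sitter solution for every $r_c$, however steep the potential is. This solution does not exist without the Gauss-Bonnet term.

\subsection{Stable Phantom-Like Mimicry}

As in \cite{NAS}, the effective dark energy is defined by $\rho_{eff}=3H^2-\rho$. Its continuity equation gives
\begin{equation}
(1+\omega_{eff})\rho_{eff}=2\nu H^2-h .
\label{eff}
\end{equation}

We begin with constant $f$. Then $(1+\omega_{eff})\rho_{eff}=\dot\phi^2-m\nu H$, which can change sign. The only condition left in (\ref{crit}) is $3+D>0$. If $V\ge0$ and $P\le\rho$, equations (\ref{fr}) and (\ref{ray}) give $\nu\le6(H+m)/(2H+m)$. Hence
\begin{equation}
3+D\ge\frac{3m}{2H+m}>0 .
\end{equation}
So \emph{a rolling canonical field with $V\ge0$ on the normal branch is free of ghosts and gradient instabilities, also while $\omega_{eff}$ crosses $-1$.} This covers the thawing models fitted to the DESI data in \cite{Mis}. These models always have $\dot H\le0$, so they cannot follow a phantom fluid into the era in which it dominates.

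The Gauss-Bonnet coupling allows $\dot H>0$. Suppose that $\nu<0$ and $\cG,\cF>0$. Equation (\ref{ray}) gives
\begin{equation}
0<c_T^2\le1-|\nu|\Big(2+\frac1{\cG Hr_c}\Big).
\label{ct}
\end{equation}
Therefore the total equation of state $\omega_{tot}=-1+2\nu/3$ of every stable solution obeys
\begin{equation}
\omega_{tot}>-1-\frac23\,\frac{\cG Hr_c}{1+2\cG Hr_c}>-\frac43 .
\label{bound}
\end{equation}
Equation (\ref{ct}) also gives $c_T^2<1$, $|\nu|<\frac12$ and $\cG Hr_c>|\nu|$. Hence $D>6|\nu|$, and
$$
D(4-4\nu-c_T^2)>18|\nu|>4\nu^2 .
$$
So when $\dot H>0$, the conditions $\cG,\cF>0$ already imply all of (\ref{crit}).

We now show that the whole range above $-4/3$ is attained, using the reconstruction method of \cite{rec}. Fix $0<\delta<\frac12$. Let $H(t)>0$ be any smooth expansion history, with conserved matter, such that
\begin{equation}
\nu\le2,\qquad (1+\omega_{eff})\rho_{eff}\ge-2\delta H^2,\qquad Hr_c>\frac{\delta}{2-4\delta}\ \ \mbox{wherever }\dot H>0 .
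\label{hyp}
\end{equation}
By (\ref{eff}), $\nu\ge-\delta$. We choose $\dot f=1/(4H)$, which gives
$$
\cG=3,\qquad \cF=1+2\nu>0,\qquad W=8H+m>0 .
$$
Equation (\ref{ray}) then requires
\begin{equation}
\frac{\dot\phi^2}{H^2}=2+2\nu+\frac{(1+\omega_{eff})\rho_{eff}}{H^2}+\frac{\nu}{Hr_c}.
\end{equation}
For $\nu\ge0$ the right-hand side exceeds $1+2\nu$. For $\nu<0$ it is at least $2-4\delta-\delta/(Hr_c)>0$. So $\phi$ is real and strictly monotonic. We define $V$ by (\ref{fr}). Both $f$ and $V$ are then smooth functions of $\phi$, and all background equations hold.

Stability for $\nu<0$ was shown above. For $0\le\nu\le2$ we have $D>0$, $b=2H/\dot\phi$ and $4-c_T^2=(11-2\nu)/3$. By (\ref{KU}), $\cU$ is positive, even without the term $D\pi^2$, provided that $(11-2\nu)\dot\phi^2/H^2>8\nu^2$. This holds because
$$
(11-2\nu)(1+2\nu)-8\nu^2=11+20\nu-12\nu^2\ge3\qquad(0\le\nu\le2).
$$
We conclude that \emph{every history satisfying (\ref{hyp}) is an exact normal-branch solution of (\ref{action}) for suitable $f$ and $V$, with a canonical field, and this solution is stable at all times.} The history may cross the phantom divide any number of times, in either direction.

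In particular, take radiation, dust and $\rho_{eff}\propto a^{-3(1+\omega)}$, with constant $-\frac43<\omega<-1$. We put $\delta=-\frac32(1+\omega)$. The first two conditions in (\ref{hyp}) hold because $\omega_{tot}\le\frac13$ and $0<\rho_{eff}<3H^2$. The third holds for all sufficiently large $r_c$, since $H$ has a positive minimum. For $\omega=-1.2$, for example, it is enough that $H_{min}r_c>3/8$.

The effective density is then positive and growing, with $\omega_{eff}<-1$, from the big bang to the big rip. This is phantom-like behavior in the sense of \cite{NAS}, now at all redshifts and with stable perturbations. For $\omega<-\frac43$ such a history eventually violates (\ref{bound}), whatever $f$, $V$ and $r_c$ are.

These solutions establish what stability allows, and we do not propose them as fits to observations. They have $c_T\ne1$ in general. Indeed, (\ref{ct}) shows that $\dot H>0$ always requires $c_T<1$, so the measured speed of gravitational waves \cite{GW} excludes any appreciable $\dot H>0$ today. The crossing solutions with constant $f$ have $c_T=1$.

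\section{The Case of an $f(G)$ Term on the Brane}

We now replace the scalar terms in (\ref{action}) by $f(G)$, with $f_{GG}\neq0$. This is equivalent to the Lagrangian $\phi G-V(\phi)$, with $\phi=f_G$ and $V=Gf_G-f$. The results of section 2 therefore apply with
$$
\eta=0,\qquad b=8H^2,\qquad V_\phi=G,\qquad V_{\phi\phi}=1/f_{GG}.
$$

A de Sitter solution satisfies $Gf_G-f=3H(H+m)$, with $G=24H^4$. By (\ref{M}), \emph{it is linearly stable in five dimensions if and only if}
\begin{equation}
0<H^6f_{GG}\le\frac1{384}\Big(1+\frac{1}{2Hr_c}\Big).
\end{equation}
The extra dimension widens the four-dimensional window, whose upper end is $1/384$ \cite{DT}. For the power law $f=f_0|G|^\beta$ used in \cite{NAS}, the background equation gives $H^6f_{GG}=\beta(H+m)/(192H)$. The condition becomes
\begin{equation}
0<\beta\le\frac{1+2Hr_c}{4(1+Hr_c)} .
\end{equation}
In this range the normal branch self-accelerates stably through curvature terms alone. The negative exponents that give phantom-like behavior in \cite{NAS} have no stable de Sitter solution.

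On a general background, we evaluate (\ref{KU}) at $\pi=0$ and find
\begin{equation}
4\cG\,\cU=(4-4\nu-c_T^2)\,s^2 .
\end{equation}
Stability thus requires $0<c_T^2<4(1-\nu)$. This is impossible when $\ddot a\le0$, so \emph{no value of $r_c$ removes the instability of decelerating $f(G)$ cosmologies} found in four dimensions in \cite{Tsu}. For the ansatz $a\propto t^{1.2}$ of \cite{NAS}, stability requires $c_T^2<2/3$.

\section{Summary and Conclusion}

We have derived the exact quadratic action of the DGP model on an expanding flat FRW brane. For any covariant brane Lagrangian, it consists of five free massless bulk fields and local terms on the brane, equation (\ref{red}). For a Horndeski brane with fluids, the kinetic and gradient forms (\ref{K}) and (\ref{U}) are independent of the wavelength. Their positivity, together with that of the tensor coefficients, gives an energy estimate that is uniform in the wavenumber. Its failure gives a ghost or an unbounded growth rate. For the scalar-Gauss-Bonnet brane, the conditions are the four inequalities (\ref{crit}).

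This allowed us to go beyond the background results of \cite{NAS}. The de Sitter solution on the normal branch is stable exactly when the mass term (\ref{M}) is non-negative, and this happens for arbitrarily steep potentials. Phantom-like behavior can be stable throughout cosmic history for every constant $\omega$ between $-4/3$ and $-1$, and for no constant $\omega$ below $-4/3$. The crossing of the phantom divide by quintessence on the normal branch is also stable. On the other hand, the Gauss-Bonnet coupling does not cure the self-accelerating branch, and an $f(G)$ term admits no stable decelerating era.

Our analysis is linear and assumes no dark radiation in the background. Apart from the de Sitter solution, the scalar analysis also excludes the degenerate instants listed in section 2.4. We have not studied local gravity tests or fitted data. Since the action is local and valid on all scales, it can serve as a starting point for computing the large-scale predictions of these models.

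\end{document}
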